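\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\poly}{\mathop{\mathrm{poly}}}
\newcommand{\spn}{\mathop{\mathrm{span}}}

\title{On Identity Testing for Balanced Noncommutative Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study deterministic white-box identity testing for noncommutative
  arithmetic circuits in which parse trees of different shapes can
  cancel one another. For circuits of size $s$ and degree $d$, over
  the rationals or any finite field, we prove the following.
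  \begin{itemize}
  \item Identity testing for \emph{balanced} circuits takes time
    $\poly(s,d)$. A homogeneous circuit is balanced if the first and
    last factors of every product each carry a constant fraction of its
    degree. Such circuits can have exponentially many shapes of parse
    trees, and they are superpolynomially stronger than algebraic
    branching programs.
  \item A sum of $k$ unique-parse-tree circuits, balanced or not, can
    be tested in time $(sd)^{O(k^2)}$. In the earlier algorithm of
    Lagarde, Limaye and Srinivasan the exponent is $O(2^k)$.
  \item Commutative set-multilinear circuits on a grid can be tested in
    polynomial time if the scopes of their gates are boxes of bounded
    aspect ratio.
  \end{itemize}
  All three algorithms use one operation, which \emph{merges} a block
  of positions while keeping the polynomial nonzero. We do not obtain
  a polynomial-time test for arbitrary noncommutative circuits.
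\end{abstract}

\section{Introduction}

Nisan \cite{N91} characterized the size of noncommutative algebraic
branching programs (ABPs) by the ranks of certain matrices, and deduced
exponential lower bounds for the determinant and the permanent. Raz and
Shpilka \cite{RS05} turned the same linear algebra into a deterministic
polynomial-time identity test for ABPs. Much of the later work on
noncommutative computation tries to extend these two results from ABPs
to circuits.

For hardness, this has now been done. Arvind and Srinivasan \cite{AS10}
reduced the permanent to the noncommutative determinant, and their
result was extended to algebras of fixed dimension in
\cite{CHSS11,B15}. Very recently Raz \cite{R26}, using techniques of
OpenAI, proved that both polynomials require noncommutative circuits of
exponential size. He also reports independent exponential lower bounds
for noncommutative circuits by Liu and by Sra.

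For identity testing, the gap remains. Circuits of polynomial degree
have a randomized polynomial-time test \cite{BW05}, but no deterministic
one is known. The hitting sets of Forbes and Shpilka \cite{FS13} are for
ABPs, and the recent polynomial-size hitting sets in characteristic zero
\cite{O26,BLM+26} are for formulas and ABPs. The Raz--Shpilka algorithm
extends to \emph{unique-parse-tree} (UPT) circuits, in which every
monomial is bracketed in the same way \cite{LMP19,LLS19}. It becomes
expensive as soon as different bracketings can cancel. For a sum of $k$
UPT circuits, the algorithm of Lagarde, Limaye and Srinivasan
\cite{LLS19} has exponent $O(2^k)$, and the hitting sets of Saptharishi
and Tengse \cite{ST18} depend on $k$ in a similar way.

We consider circuits in which the number of bracketings is unrestricted,
but the products are balanced. In the commutative setting this is a
normal form for all circuits of polynomial degree \cite{VSBR83}. In the
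noncommutative setting it is a restriction, and lower bounds under
restrictions of this kind appear in \cite{FLOS21}. A balanced circuit
has logarithmic product depth. One can therefore unfold it into a
formula and apply \cite{RS05}, in time $s^{O(\log d)}$. No conversion to
an ABP can avoid a superpolynomial loss
(Theorem~\ref{thm_separation}).

\subsection*{Our results}

\begin{enumerate}
\item We give a deterministic polynomial-time identity test for balanced
  noncommutative circuits (Theorem~\ref{thm_balanced}). If the first
  and last factors of each product have at least a $1/K$ fraction of
  its degree, the running time is $(sd)^{O(K)}$. When the polynomial is
  nonzero, the algorithm finds one of its monomials. The class strictly
  contains ABPs, and every family in commutative VP is obtained from it
  by letting the variables commute (Section~\ref{sec_power}).

\item We test a sum of $k$ UPT circuits of arbitrary shapes in time
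  $(sd)^{O(k^2)}$ (Theorem~\ref{thm_upt}).

\item The method does not need a linear order on the positions. We use
  it to test commutative set-multilinear circuits on a grid whose gates
  have boxes of bounded aspect ratio as scopes
  (Theorem~\ref{thm_grid}).
\end{enumerate}

These results fall short of a polynomial-time test for all
noncommutative circuits. Section~\ref{sec_discussion} says where the
argument stops.

The idea is the following. We divide the $d$ positions of a monomial
into cells, and keep a short list of test points for each cell. The
polynomial stays nonzero on the product of the lists. This product is
exponentially large, and we never search it. To merge two cells we look
only at the gates that meet them. These gates also reach into the
neighbouring cells, and they end at many different places. However, once
a test point is fixed in each neighbour, they span a space of small
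dimension. There are polynomially many ways to fix the neighbours, and
one new list can serve all of them. Its length is bounded by the
\emph{dimension} of these spaces and does not depend on their
\emph{number}. So the lists do not grow from one round to the next.

Keeping a small set of evaluations that preserves a linear span is the
idea of \cite{RS05}. Merging blocks along an interpolating curve is
borrowed from \cite{FS13}. The order of the merges resembles a
contraction sequence in the theory of twin-width \cite{BKTW22}. The new
step is to condition on the neighbouring cells.

\section{Preliminaries}\label{sec_prelim}

Throughout, $\F$ is $\Q$ or a finite field, $X=\{x_1,\ldots,x_n\}$, and
$\FX$ is the ring of noncommutative polynomials. The coefficient of a
monomial $m$ in $f$ is $f(m)$. We write $(a,b]$ for the interval
$\{a+1,\ldots,b\}$. Running times count bit operations, and omit a
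factor polynomial in the bit length of the constants in the input.

\subsection{Noncommutative circuits}

Our circuits are homogeneous. An input gate is labelled by a variable
and has degree $1$. A sum gate computes a linear combination of its
children, which all have the same degree as the gate. A product gate has
an ordered list of two or more children, and its degree is the sum of
their degrees. The size $s$ is the number of gates and edges, and $d$ is
the degree of the output gate. We may assume that $n\leq s$ and that no
gate has degree above $d$. We use the same letter for a gate and for its
polynomial.

\begin{definition}
  Let $K\geq 2$ be an integer. A circuit is \emph{$K$-balanced} if every
  product gate $g=g_1g_2\cdots g_m$ satisfies $\deg g_1\geq(\deg g)/K$
  and $\deg g_m\geq(\deg g)/K$.
\end{definition}

There is no condition on the fan-in or on the middle factors. The
children of a sum gate may divide their degree in different ways.

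\subsection{Evaluation by position}\label{sec_position}

Let $\Pi$ be a set of $d$ \emph{positions}. For each $p\in\Pi$ take
commuting variables $y_{p,1},\ldots,y_{p,n}$. A polynomial is
\emph{set-multilinear with scope} $I\subseteq\Pi$ if each of its
monomials is a product of one variable from each position of $I$. A
\emph{point on $I$} is an element of $(\F^n)^I$.

In the noncommutative setting $\Pi=[d]$. For a homogeneous $g\in\FX$ of
degree $e$ and an interval $I=(a,a+e]$, put
\[
g^I=\sum_{i_1,\ldots,i_e} g(x_{i_1}\cdots x_{i_e})\,
y_{a+1,i_1}\cdots y_{a+e,i_e}.
\]
The map $g\mapsto g^I$ is linear and injective. Also
$(g_1\cdots g_m)^I=g_1^{I_1}\cdots g_m^{I_m}$, where $I_1,\ldots,I_m$
are the consecutive subintervals of $I$ of the appropriate lengths. We
identify the output polynomial $f$ with $f^{[d]}$. Evaluating it at a
point amounts to taking the Hadamard product with an ABP of width one,
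as in \cite{AS10}, and adding up the coefficients.

A \emph{placed gate} is a pair $(g,I)$, where $g$ is a gate and
$I\subseteq[d]$ is an interval of length $\deg g$. It stands for the
polynomial $g^I$. There are at most $sd$ placed gates, and they form a
commutative circuit by the rules above. A \emph{parse tree} is obtained
by unfolding this circuit from the output, keeping one child of each sum
gate and all children of each product gate.

A placed gate can be evaluated at a point in polynomial time. To check
the bit lengths over $\Q$, note that a parse tree has at most $2sd$ sum
nodes. So at an integer point the value is a sum of at most $s^{2sd}$
terms, each a product of at most $d$ coordinates and at most $2sd$
constants. If $D$ is the product of the denominators in the circuit,
then $D^{2sd}$ is a common denominator for these terms.

\section{Merging Cells}\label{sec_merge}

In this section $\Pi$ is any set of $d$ positions, and $f$ is
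set-multilinear with scope $\Pi$.

\begin{definition}
  A \emph{sample system} is a partition of $\Pi$ into \emph{cells},
  together with a nonempty finite set $H(A)$ of points on each cell $A$.
  For a union $U$ of cells, $H(U)$ is the Cartesian product of the sets
  $H(A)$ with $A\subseteq U$. We say that $f$ \emph{survives} if it is
  nonzero at some point of $H(\Pi)$.
\end{definition}

By convention $H(\emptyset)$ has one element.

\begin{definition}\label{def_local}
  Let $B$ be a nonempty union of cells. A \emph{local description of $f$
    at $B$} consists of a union $N$ of cells disjoint from $B$ and a
  nonempty list $\Gamma$ of set-multilinear polynomials with scopes
  contained in $B\cup N$, such that
  \begin{equation}\label{eq_local}
    f=\sum_{\gamma\in\Gamma}\gamma\, h_\gamma
  \end{equation}
  for some polynomials $h_\gamma$ that involve no position of $B$.
\end{definition}

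The polynomials $h_\gamma$ may involve positions of $N$, and the
algorithm does not need to know them.

\begin{theorem}\label{thm_merge}
  Given a sample system and a local description $(N,\Gamma)$ of $f$ at
  $B$, one can compute a set $H'$ of points on $B$ with
  $1\leq|H'|\leq|\Gamma|$ and the following property. If $f$ survives,
  then it still survives when the cells in $B$ are replaced by the
  single cell $B$ with sample set $H'$.

  The number of field operations and of evaluations of members of
  $\Gamma$ is polynomial in $d$, $n$, $|\Gamma|$ and $|H(B\cup N)|$.
  Over $\Q$, if the old points have integer coordinates of at most $b$
  bits, then the new points have integer coordinates of at most
  $b+\poly(d,|H(B\cup N)|)$ bits.
\end{theorem}

\begin{proof}
  Write $H(B)=\{a_1,\ldots,a_z\}$ and put $q=dz\,|H(N)|+1$. Fix distinct
  field elements $\theta_1,\ldots,\theta_q$ (for small fields, see
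  Remark~\ref{rem_field}). Let $L_1,\ldots,L_z$ be the Lagrange
  polynomials for the nodes $\theta_1,\ldots,\theta_z$, and let
  \[
  c(t)=\sum_{j=1}^z L_j(t)\,a_j .
  \]
  This is a curve of points on $B$. It has degree less than $z$, and
  $c(\theta_j)=a_j$. For each $u\in H(N)$, define
  \[
  V_u=\spn\{\gamma(c(t),u) : \gamma\in\Gamma\}\subseteq\F[t].
  \]
  This space has dimension at most $|\Gamma|$. Its members have degree
  less than $dz$, so its generators can be computed by interpolation.

  We construct a set $T\subseteq\F$ on which no nonzero member of any
  $V_u$ vanishes identically. Start with $T=\emptyset$. In each round,
  compute the subspace $W_u$ of members of $V_u$ that vanish on $T$, for
  every $u$. If all the $W_u$ are zero, stop. Otherwise choose a nonzero
  $w_u$ in each nonzero $W_u$. Together these polynomials have fewer
  than $q$ roots. Add to $T$ an element $\theta_i$ that is a root of
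  none of them. The dimension of \emph{every} nonzero $W_u$ then drops,
  so there are at most $|\Gamma|$ rounds. If $T$ is empty at the end,
  put $T=\{\theta_1\}$. Let $H'=\{c(\theta):\theta\in T\}$.

  Suppose that $f$ survives. Then $f(a_j,u,v)\neq0$ for some $j$, some
  $u\in H(N)$ and some $v\in H(\Pi\setminus(B\cup N))$. By
  \eqref{eq_local},
  \[
  f(c(t),u,v)=\sum_{\gamma\in\Gamma}h_\gamma(u,v)\,\gamma(c(t),u).
  \]
  The coefficients $h_\gamma(u,v)$ are scalars, so this polynomial lies
  in $V_u$. It is nonzero at $t=\theta_j$. Hence it is nonzero at some
  $\theta\in T$, and $f$ survives in the new system.

  The bound on the number of operations follows from the construction.
  Over $\Q$, take $\theta_i=i$. For $t\in[q]$ the number
  $L_j(t)=\binom{t-1}{j-1}\binom{z-t}{z-j}$ is an integer of absolute
  value at most $q^z$. So $c(t)$ has integer coordinates of at most
  $b+O(z\log q)$ bits.
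\end{proof}

\begin{remark}\label{rem_field}
  The proof needs $q$ distinct field elements. In each application, an
  upper bound $q_0$ on $q$ is known in advance. If $|\F|<q_0$, we work
  from the start in the smallest extension of $\F$ with at least $q_0$
  elements. It has at most $q_0^2$ elements and can be found by
  exhaustive search. Extending the field does not change whether $f=0$.
\end{remark}

We will use Theorem~\ref{thm_merge} in the following form.

\begin{corollary}\label{cor_scheme}
  Let $f$ be given by a circuit of size $s$. Suppose that we can pass
  from the partition of $\Pi$ into singletons to the partition with one
  cell by a sequence of merges, such that for each merged set $B$ we
  have a local description $(N,\Gamma)$ with these properties:
  \begin{itemize}
  \item $|\Gamma|\leq R$, and $B\cup N$ consists of at most $\kappa$
    cells of the current partition;
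  \item $B$, $N$ and $\Gamma$ can be found in time $\poly(s,d,R)$, and
    the members of $\Gamma$ can be evaluated in polynomial time.
  \end{itemize}
  Then in deterministic time $(sdR)^{O(\kappa)}$ we can decide whether
  $f=0$, and find a monomial of $f$ if $f\neq0$.
\end{corollary}

\begin{proof}
  Give each singleton cell the $n$ standard basis vectors as its sample
  set. The values of $f$ on $H(\Pi)$ are then its coefficients, so $f$
  survives if it is nonzero. Carry out the merges by
  Theorem~\ref{thm_merge}. Every sample set has at most $\max(n,R)$
  points at all times, so $|H(B\cup N)|\leq\max(n,R)^\kappa$. There are
  fewer than $d$ merges. Over $\Q$, each of them adds at most
  $(sdR)^{O(\kappa)}$ bits to the coordinates. This gives the time
  bound.

  At the end $H(\Pi)$ has at most $\max(n,R)$ points, and $f\neq0$ if
  and only if $f$ is nonzero at one of them. Suppose that $f(a)\neq0$.
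  Since $f$ is linear in each position, we can replace the vectors of
  $a$ by standard basis vectors, one position at a time, while keeping
  the value nonzero. The resulting point specifies a monomial of $f$.
\end{proof}

\section{Identity testing for balanced circuits}\label{sec_balanced}

The main result of this section is a polynomial-time test for
$K$-balanced circuits, for every fixed $K$. By
Corollary~\ref{cor_scheme}, it suffices to find a short local
description at each interval. We obtain one by cutting all parse trees
at the scale of that interval.

Let $C$ be a $K$-balanced circuit computing $f$, and let $1\leq\ell<d$.
An \emph{$\ell$-tree} is defined like a parse tree, except that the
unfolding stops at every placed gate of degree at most $\ell$. We call
its leaves \emph{tiles}. The intervals of the tiles partition $[d]$.
Every internal node has degree greater than $\ell$. Sum gates preserve
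degree, so the parent of a tile is a product node. By distributivity,
\begin{equation}\label{eq_tiles}
  f=\sum_{\mathcal{T}} c_{\mathcal{T}}
  \prod_{(g,I)\text{ a tile of }\mathcal{T}} g^I ,
\end{equation}
where $\mathcal{T}$ ranges over the $\ell$-trees and
$c_{\mathcal{T}}\in\F$ is the product of the coefficients chosen at the
sum nodes.

A \emph{split} of a product node is a position $p$ such that $p$ and
$p+1$ lie in different children of that node. The next lemma is the only
place where balance is used.

\begin{lemma}\label{lem_splits}
  Let $v$ and $w$ be distinct internal product nodes of an $\ell$-tree.
  Then every split of $v$ is at distance greater than $\ell/K$ from
  every split of $w$.
\end{lemma}

\begin{proof}
  By symmetry we may assume that $v$ is not an ancestor of $w$. Let
  $(a,b]$ be the interval of $v$. It is either disjoint from the
  interval of $w$ or contained in the interval of one child of $w$. In
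  both cases, a split $p$ of $w$ satisfies $p\leq a$ or $p\geq b$. The
  first and last children of $v$ have degree at least $(b-a)/K>\ell/K$.
  So a split $p'$ of $v$ satisfies $a+\ell/K<p'<b-\ell/K$.
\end{proof}

\begin{lemma}\label{lem_balanced_local}
  Let $B=(\beta,\beta']$ be an interval of length at most $2\ell$. In
  time $(sd)^{O(K)}$ we can compute a list $\Gamma$ of at most
  $(sd+1)^{2K+2}$ polynomials such that:
  \begin{itemize}
  \item each $\gamma\in\Gamma$ is a product of placed gates on pairwise
    disjoint intervals contained in $(\beta-\ell,\beta'+\ell]$;
  \item $f=\sum_{\gamma\in\Gamma}\gamma\,h_\gamma$, where no $h_\gamma$
    involves a position of $B$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Fix an $\ell$-tree. Call an internal product node \emph{active} if it
  has a split $p$ with $\beta<p<\beta'$. If there are $m$ active nodes,
  then $(m-1)\ell/K<2\ell$ by Lemma~\ref{lem_splits}. Hence $m\leq2K$.

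  Call the tiles that contain $\beta+1$ and $\beta'$ the \emph{end
    tiles}; they may coincide. Any other tile that meets $B$ has an
  interval $(a,b]$ with $\beta<a<b<\beta'$. Its parent has at least two
  children, so $a$ or $b$ is a split of the parent, and the parent is
  active. Conversely, a child of an active node is a tile whenever it
  has degree at most $\ell$. Thus the tiles that meet $B$ are exactly
  the end tiles, together with those children of active nodes that meet
  $B$ and have degree at most $\ell$.

  This set of tiles is therefore determined by the two end tiles and by
  the placed gates at the active nodes. We run through all choices of
  two placed gates and of at most $2K$ placed product gates. There are
  at most $(sd+1)^{2K+2}$ choices. For each one we form the set of
  placed gates just described. We keep the set if its members have
  degree at most $\ell$, meet $B$, have pairwise disjoint intervals, and
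  together cover $B$. Let $\Gamma$ consist of the products of the sets
  that are kept.

  The first property holds by construction. In each term of
  \eqref{eq_tiles}, the product of the tiles that meet $B$ belongs to
  $\Gamma$, and the other tiles involve no position of $B$. Collecting
  terms gives the second property.
\end{proof}

\begin{theorem}\label{thm_balanced}
  Given a $K$-balanced noncommutative circuit of size $s$ and degree
  $d$, we can decide in deterministic time $(sd)^{O(K)}$ whether it
  computes the zero polynomial. If it does not, we can find a monomial
  with nonzero coefficient in the same time.
\end{theorem}

\begin{proof}
  We merge in rounds, one for each $\ell=1,2,4,\ldots$ with $\ell<d$. At
  the start of round $\ell$, the cells are the nonempty sets
  $((i-1)\ell,i\ell]\cap[d]$. During the round we merge the first cell
  with the second, then the third with the fourth, and so on. An
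  unpaired last cell is left as it is. After the last round there is one
  cell.

  Consider the merge that produces $B=(\beta,\beta']$. Let $N$ be the
  union of the cells adjacent to $B$ at that moment. Every cell except
  possibly the last has length at least $\ell$, so $B\cup N$ contains
  $(\beta-\ell,\beta'+\ell]\cap[d]$. Hence $N$ and the list $\Gamma$ of
  Lemma~\ref{lem_balanced_local} form a local description of $f$ at $B$.
  The members of $\Gamma$ can be evaluated in polynomial time by
  Section~\ref{sec_position}. Now apply Corollary~\ref{cor_scheme} with
  $R=(sd+1)^{2K+2}$ and $\kappa=4$.
\end{proof}

As with the Raz--Shpilka algorithm, we can also find all linear
relations among several outputs.

\begin{corollary}
  Let $f_1,\ldots,f_r$ have degree $d$ and be computed by $K$-balanced
  circuits of total size $s$. A basis of
  $\{\alpha\in\F^r:\sum_i\alpha_if_i=0\}$ can be computed in
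  deterministic time $(sd)^{O(K)}$.
\end{corollary}

\begin{proof}
  Keep a set of monomials, initially empty. Compute a basis of the space
  of all $\alpha$ such that $\sum_i\alpha_if_i(m)=0$ for every $m$ in the
  set. This space contains all linear relations. Test
  $\sum_i\alpha_if_i$ by Theorem~\ref{thm_balanced} for each basis vector
  $\alpha$. If all are zero, output the basis. Otherwise add the
  monomial found to the set and repeat. Each repetition lowers the
  dimension, so there are at most $r$ of them.
\end{proof}

\section{Sums of unique-parse-tree circuits}\label{sec_upt}

We now drop the balance condition and bound the number of shapes
instead. In this section product gates have two children. The
\emph{shape} of a parse tree is the ordered binary tree with $d$ leaves
obtained by contracting the sum nodes and erasing the labels. A circuit
is \emph{UPT} if all its parse trees have the same shape $T$. Each node
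$v$ of $T$ then has an interval $I_v$. Let $U_v$ be the set of gates $g$
such that $(g,I_v)$ occurs in some parse tree. Both $T$ and the sets
$U_v$ are easily computed from the circuit.

Here we cannot fix the order of the merges in advance, and we choose it
using the shapes. Suppose that $[d]$ is partitioned into intervals
$A_1,\ldots,A_m$, from left to right, with $m\geq2$. A node $v$ of $T$
has \emph{type} $(i,j)$ if $I_v$ starts in $A_i$, ends in $A_j$, and
$i<j$. We say that this type is \emph{incident} to $A_i$ and $A_j$. A
node whose interval lies in one cell has no type.

\begin{lemma}\label{lem_types}
  Let $f$ be computed by a UPT circuit of size $s$ and shape $T$.
  \begin{itemize}
  \item At most $2m-3$ types occur in $T$.
  \item Let $B$ be a union of two cells, and suppose that $q$ of these
    types are incident to a cell of $B$. Let $N$ be the union of the
    other cells to which these $q$ types are incident. Then $f$ has a
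    local description $(N,\Gamma)$ at $B$ with $|\Gamma|\leq s^{3q}$. The
    list can be computed in time $\poly(s^q,d)$, and its members can be
    evaluated in polynomial time.
  \end{itemize}
\end{lemma}

\begin{proof}
  Two types $(i,j)$ and $(i',j')$ with $i<i'<j<j'$ would come from nodes
  whose intervals intersect without being nested, which is impossible.
  So the types are the edges of a simple outerplanar graph on $m$
  vertices. This proves the first claim.

  All nodes of type $(i,j)$ contain the last position of $A_i$, so their
  intervals are nested. A node between two of them has the same type.
  Thus they form a downward path in $T$. Let $u$ be its top node. Let
  $v_1,\ldots,v_e$, where $0\leq e\leq2$, be those children of its
  bottom node that have a type. Each $v_h$ is the top node of the path
  of its own type. Define the \emph{piece} of the type to be
  \[
  P=I_u\setminus(I_{v_1}\cup\cdots\cup I_{v_e}).
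  \]
  We have $P\subseteq A_i\cup A_j$. Indeed, the top and bottom nodes
  both start in $A_i$ and end in $A_j$, and a child of the bottom node
  that has no type lies in $A_i$ or in $A_j$.

  Let $g\in U_u$. Unfold $(g,I_u)$, stopping on first reaching each of
  the intervals $I_{v_h}$. Every parse tree has shape $T$, so this gives
  \begin{equation}\label{eq_piece}
    g^{I_u}=\sum_{g_1\in U_{v_1},\ldots,g_e\in U_{v_e}}
    p_{g;g_1,\ldots,g_e}\; g_1^{I_{v_1}}\cdots g_e^{I_{v_e}},
  \end{equation}
  where $p_{g;g_1,\ldots,g_e}$ is set-multilinear with scope $P$. We
  call these the \emph{piece polynomials} of the type. There are at most
  $s^3$ of them. To evaluate one, we evaluate $(g,I_u)$ after assigning
  the value $1$ to each $(g_h,I_{v_h})$ and the value $0$ to all other
  gates placed on the intervals $I_{v_h}$.

  The root has type $(1,m)$. Applying \eqref{eq_piece} repeatedly from
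  the root writes $f$ as a sum of products, each with one piece
  polynomial for every type. Let $\Gamma$ consist of all products of one
  piece polynomial for each of the $q$ types incident to a cell of $B$.
  Distinct types have disjoint pieces, so these products are
  set-multilinear, and their scopes lie in $B\cup N$. The pieces of the
  other types are disjoint from $B$. This proves the second claim.
\end{proof}

\begin{theorem}\label{thm_upt}
  Given $k$ UPT circuits of degree $d$ and total size $s$, of arbitrary
  shapes, we can decide in deterministic time $(sd)^{O(k^2)}$ whether
  their sum is zero.
\end{theorem}

\begin{proof}
  Suppose that the current cells are the intervals $A_1,\ldots,A_m$,
  with $m\geq2$. Consider the $\lfloor m/2\rfloor\geq m/3$ disjoint
  pairs $\{A_{2i-1},A_{2i}\}$. By Lemma~\ref{lem_types}, the $k$ shapes
  have fewer than $2km$ types in total, counted separately for each
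  shape. Each type is incident to cells of at most two pairs. So some
  pair has at most $12k$ incident types in total. We merge this pair;
  let $B$ be its union.

  Apply Lemma~\ref{lem_types} to each circuit, and take the union of the
  sets $N$ and the union of the lists $\Gamma$. This is a local
  description of the sum at $B$. It has at most $ks^{36k}$ polynomials,
  and $B\cup N$ consists of at most $12k+2$ cells. The new cells are
  again intervals, so we can continue until one cell remains.
  Corollary~\ref{cor_scheme} completes the proof.
\end{proof}

\section{Circuits on a grid}\label{sec_grid}

In this section the variables commute, and the set of positions is
$\Pi=[m]^\lambda$ for some $\lambda\geq2$. In a \emph{set-multilinear
  circuit} each gate has a scope. An input $y_{p,i}$ has scope $\{p\}$.
The children of a sum gate have the same scope as the gate. The scopes
of the two children of a product gate partition its scope, and the
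output has scope $\Pi$.

Call the circuit \emph{$K$-rectangular} if every scope is a box whose
side lengths are within a factor $K$ of each other. Different product
gates may cut the same box in different places and in different
directions. Circuits whose scopes are boxes are used as sum-product
networks for images \cite{PD11}.

\begin{theorem}\label{thm_grid}
  For fixed $K$ and $\lambda\geq2$, identity testing for $K$-rectangular
  circuits on $[m]^\lambda$ is in deterministic polynomial time.
\end{theorem}

\begin{proof}
  We follow the proof of Theorem~\ref{thm_balanced}, with one round for
  each $\ell=1,2,4,\ldots$ with $\ell<m$. At the start of round $\ell$,
  the cells are the nonempty intersections of $\Pi$ with the aligned
  cubes of side $\ell$. For each aligned cube of side $2\ell$ in turn,
  we merge the cells inside it into one cell $B$.

  Unfold the circuit from the output, stopping at gates whose scope has
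  all sides at most $\ell$. As in \eqref{eq_tiles}, this writes $f$ as a
  linear combination of products of gates, again called tiles, whose
  scopes partition $\Pi$. The parent of a tile is a product gate with a
  side longer than $\ell$, so all sides of the parent are longer than
  $\ell/K$. A partition of a box into two boxes is a cut across one
  coordinate. Since $\lambda\geq2$, the tile keeps at least one side
  length of its parent. Hence all sides of the tile are longer than
  $\ell/K^2$.

  The tiles that meet $B$ lie in the cube of side $4\ell$ obtained by
  extending the cube of $B$ by $\ell$ in every direction. In one term
  they are disjoint, so by volume there are at most $(4K^2)^\lambda$ of
  them. Let $\Gamma$ consist of all products of at most $(4K^2)^\lambda$
  gates whose scopes are disjoint, lie in the extended cube, and cover
  $B$. Let $N$ be the union of the cells outside $B$ that meet the
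  extended cube. Then $(N,\Gamma)$ is a local description at $B$.

  The extended cube consists of $4^\lambda$ aligned cubes of side
  $\ell$, and each of these meets at most one current cell. So
  Corollary~\ref{cor_scheme} applies with $R=(s+1)^{(4K^2)^\lambda}$ and
  $\kappa=4^\lambda$. Since $d=m^\lambda\leq s$, the running time is
  polynomial in $s$.
\end{proof}

\section{The power of balanced circuits}\label{sec_power}

We now compare the class in Theorem~\ref{thm_balanced} with the standard
ones. The arguments in this section are standard.

A homogeneous ABP of size $s$ has a $3$-balanced circuit of size
$\poly(s)$. For any two vertices, write the polynomial computed between
them as a sum of products over the vertices of the middle layer. So
Theorem~\ref{thm_balanced} includes the polynomial-time test of
\cite{RS05}. The converse simulation fails. Separations of this kind
are known \cite{HY16,ST18}, and we include a short example.

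\begin{theorem}\label{thm_separation}
  There is a family of polynomials that have $4$-balanced circuits of
  size and degree $\poly(n)$ and require ABPs of size
  $n^{\Omega(\log n)}$.
\end{theorem}

\begin{proof}
  Define
  \[
  p_0=\sum_{a=1}^n x_ax_a,\qquad
  p_j=\sum_{a=1}^n p_{j-1}\,x_a\,p_{j-1}\,x_a\,p_{j-1}.
  \]
  The degree of $p_j$ is $3^{j+1}-1$, and the definition is a
  $4$-balanced circuit of size $O(n(j+1))$. Let $r_j$ be the rank of the
  coefficient matrix of $p_j$ whose rows and columns are indexed by the
  first and second halves of a monomial. Then $r_0=n$. Write
  $p_{j-1}=\sum_{i=1}^{r_{j-1}}u_iv_i$, where the $u_i$ are linearly
  independent, the $v_i$ are linearly independent, and all have half the
  degree of $p_{j-1}$. Then
  \[
  p_j=\sum_{a,i}(p_{j-1}x_au_i)(v_ix_ap_{j-1}).
  \]
  The left factors are linearly independent, and so are the right
  factors. Hence $r_j=nr_{j-1}=n^{j+1}$. By Nisan's theorem \cite{N91},
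  the middle layer of a homogeneous ABP for $p_j$ has at least $r_j$
  vertices. Take $j=\lceil\log n\rceil$.
\end{proof}

\begin{theorem}\label{thm_commutative}
  Let $F$ be a homogeneous commutative polynomial of degree $d\geq1$
  with a circuit of size $s$. There is an $8$-balanced noncommutative
  circuit of size $\poly(s,d)$ whose output becomes $F$ when the
  variables are allowed to commute.
\end{theorem}

\begin{proof}
  We use the depth reduction of Valiant, Skyum, Berkowitz and Rackoff
  \cite{VSBR83}, in the form given by Tavenas \cite{T15}. It states that
  $F$ has a homogeneous circuit of size $\poly(s,d)$, made of linear
  combinations and products, in which each product gate has at most five
  children and each child has at most half the degree of the gate.

  Consider a product gate of degree $e$. Its largest child has degree at
  least $e/5$. The other children, of which there are at most four, have
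  total degree at least $e/2$. So the second largest has degree at least
  $e/8$. Order the children with these two at the ends, and read the
  circuit noncommutatively.
\end{proof}

\section{Discussion}\label{sec_discussion}

The main open question is whether all noncommutative circuits of
polynomial degree can be tested in deterministic polynomial time.
Theorem~\ref{thm_merge} holds for any circuit, but
Lemma~\ref{lem_balanced_local} does not. A gate of large degree may be
multiplied many times by short factors, alternately on the left and on
the right. The left factors can then fill one block while the right
factors are spread over many distant cells, and $H(N)$ becomes too large
to enumerate. In a single parse tree only a small fraction of the blocks
behave in this way, which is what Theorem~\ref{thm_upt} uses. In a sum
over many shapes, every block can do so in some term. Can the method be
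extended at least to all circuits of logarithmic depth?

A second question concerns the exponent $O(K)$ in
Theorem~\ref{thm_balanced}. Every homogeneous circuit of degree $d\geq2$
is $d$-balanced, so a running time of $\poly(s,d,K)$ would settle the
general problem. Is there a test that runs in time
$\phi(K)\cdot\poly(s,d)$ for some function $\phi$?

Finally, our algorithms read the circuit in order to choose the set $T$
in Theorem~\ref{thm_merge}. In characteristic zero, ABPs are now known
to have explicit hitting sets of polynomial size \cite{O26,BLM+26}. Do
balanced circuits have them as well?

\begin{thebibliography}{BKTW22}

\bibitem[AS10]{AS10} {\sc V. Arvind, S. Srinivasan.} On the hardness of
  the noncommutative determinant. {\sl Proc. 42nd ACM Symposium on
    Theory of Computing,} 2010. {\tt arXiv:0910.2370}.

\bibitem[BLM+26]{BLM+26} {\sc S. Bhardwaj, F. Lakhani, P. Mukhopadhyay,
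    R. Saptharishi, P. Shastri, A. K. Sinhababu.} Hitting sets from
  derivations: Waring rank and noncommutative ABPs. {\tt
    arXiv:2609.34436}, 2026.

\bibitem[B15]{B15} {\sc M. Bl\"aser.} Noncommutativity makes
  determinants hard. {\sl Information and Computation} 243, 2015.

\bibitem[BW05]{BW05} {\sc A. Bogdanov, H. Wee.} More on noncommutative
  polynomial identity testing. {\sl Proc. 20th IEEE Conference on
    Computational Complexity,} 2005.

\bibitem[BKTW22]{BKTW22} {\sc \'E. Bonnet, E. J. Kim, S. Thomass\'e,
    R. Watrigant.} Twin-width I: tractable FO model checking. {\sl
    Journal of the ACM} 69(1), 2022.

\bibitem[CHSS11]{CHSS11} {\sc S. Chien, P. Harsha, A. Sinclair,
    S. Srinivasan.} Almost settling the hardness of noncommutative
  determinant. {\sl Proc. 43rd ACM Symposium on Theory of Computing,}
  2011.

\bibitem[FLOS21]{FLOS21} {\sc N. Fijalkow, G. Lagarde, P. Ohlmann,
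    O. Serre.} Lower bounds for arithmetic circuits via the Hankel
  matrix. {\sl Computational Complexity} 30, 2021.

\bibitem[FS13]{FS13} {\sc M. A. Forbes, A. Shpilka.}
  Quasipolynomial-time identity testing of non-commutative and read-once
  oblivious algebraic branching programs. {\sl Proc. 54th IEEE Symposium
    on Foundations of Computer Science,} 2013.

\bibitem[HY16]{HY16} {\sc P. Hrube\v{s}, A. Yehudayoff.} On
  isoperimetric profiles and computational complexity. {\sl Proc. 43rd
    ICALP,} 2016.

\bibitem[LLS19]{LLS19} {\sc G. Lagarde, N. Limaye, S. Srinivasan.} Lower
  bounds and PIT for non-commutative arithmetic circuits with restricted
  parse trees. {\sl Computational Complexity} 28, 2019.

\bibitem[LMP19]{LMP19} {\sc G. Lagarde, G. Malod, S. Perifel.}
  Non-commutative computations: lower bounds and polynomial identity
  testing. {\sl Chicago Journal of Theoretical Computer Science,} 2019.

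\bibitem[N91]{N91} {\sc N. Nisan.} Lower bounds for non-commutative
  computation. {\sl Proc. 23rd ACM Symposium on Theory of Computing,}
  410--418, 1991.

\bibitem[O26]{O26} {\sc OpenAI.} One rational matrix hitting point for
  noncommutative formulas. Preprint, {\tt github.com/openai/math}, 2026.

\bibitem[PD11]{PD11} {\sc H. Poon, P. Domingos.} Sum-product networks: a
  new deep architecture. {\sl Proc. 27th Conference on Uncertainty in
    Artificial Intelligence,} 2011.

\bibitem[R26]{R26} {\sc R. Raz.} Exponential lower bounds for
  non-commutative circuits. {\tt arXiv:2612.06725}, 2026.

\bibitem[RS05]{RS05} {\sc R. Raz, A. Shpilka.} Deterministic polynomial
  identity testing in non-commutative models. {\sl Computational
    Complexity} 14(1):1--19, 2005.

\bibitem[ST18]{ST18} {\sc R. Saptharishi, A. Tengse.} Quasipolynomial
  hitting sets for circuits with restricted parse trees. {\sl Proc. 38th
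    FSTTCS,} 2018.

\bibitem[T15]{T15} {\sc S. Tavenas.} Improved bounds for reduction to
  depth 4 and depth 3. {\sl Information and Computation} 240, 2015.

\bibitem[VSBR83]{VSBR83} {\sc L. G. Valiant, S. Skyum, S. Berkowitz,
    C. Rackoff.} Fast parallel computation of polynomials using few
  processors. {\sl SIAM Journal on Computing} 12(4):641--644, 1983.

\end{thebibliography}

\end{document}
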